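# Clock quantification commutes with all quotients: an extensional model of Clocked Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of extensional Clocked Type Theory with a hierarchy of universes, clock irrelevance for every type, and effective quotients. In it, clock quantification commutes with propositional truncation, with existential quantification over any type, with all quotients, and with accessible functors. Its clock-free part is the ordinary set-theoretic model. Earlier extensional models satisfy such laws only under side conditions, and the law for truncation fails in them. We also show that the unrestricted laws refute propositional resizing.

## 1. Introduction

Clocked Type Theory (CloTT) [4] extends dependent type theory with clocks $\kappa$, ticks $\alpha:\kappa$, delayed types $\triangleright(\alpha:\kappa).A$, guarded fixed points and clock quantification $\forall\kappa.A$. If a functor $F$ commutes with $\forall\kappa$ and $\nu^\kappa=F(\triangleright^\kappa\nu^\kappa)$, then $\forall\kappa.\nu^\kappa$ is a final $F$-coalgebra [3, 13]. The coinductive types and predicates that a model justifies therefore depend on what commutes with $\forall\kappa$ in it.

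### Previous results

- Mannaa and Møgelberg [11] gave a presheaf model of CloTT without universes. Mannaa, Møgelberg and Veltri [12] corrected and simplified it, and added the clock-indexed universes of Bizjak and Møgelberg [6]. In this model $\forall\kappa$ does not commute with truncation, existential quantification or finite powersets.
- Kristensen, Møgelberg and Vezzosi [9] obtained commutation with higher inductive types in a cubical model. Their theory is not extensional, clock irrelevance is a side condition on types, and the clock-free part consists of cubical sets.
- The strongest extensional result known to me is due to Møgelberg [14], who replaces the index $\omega$ by a larger ordinal. Then $\forall\kappa$ commutes with monads satisfying additional conditions, including finite powersets and finite distributions. It also commutes with certain existential quantifiers, for example those over countable sets when the index is $\omega_1$. It still does not commute with truncation.

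### New results

We work in ZFC with Grothendieck universes and fix inaccessible cardinals $\lambda_0<\lambda_1<\dots<\lambda$. A set is *$i$-small* if its cardinality is below $\lambda_i$.

A functor $F:\mathbf{Set}\to\mathbf{Set}$ is *$i$-bounded* if it is $\mu$-accessible for some regular $\mu<\lambda_i$ and $Fn$ is $i$-small for all $n<\mu$. This says only that $F$ has a presentation in the $i$-th universe. Every accessible functor is $0$-bounded for a suitable $\lambda_0$. The presentation defines a type former $\tilde F$ (§7). For the monad of an equational theory, $\tilde FA$ is the free algebra on $A$.

We write $\exists(x:X).A$ for $\|\Sigma(x:X).A\|$.

**Theorem A.** There is a model of extensional CloTT with tick irrelevance, clock irrelevance for all types, cumulative universes $\mathsf U_{i,\Delta}$ and $\mathsf{Prop}_{i,\Delta}$, truncations and effective quotients, in which the following canonical maps are isomorphisms for all types in all contexts:

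1. $\|\forall\kappa.A\|\to\forall\kappa.\|A\|$.
2. $\exists(x:X).\forall\kappa.A\to\forall\kappa.\exists(x:X).A$, for any type $X$ not depending on $\kappa$.
3. $(\forall\kappa.A)/R^\forall\to\forall\kappa.(A/R)$, for any relation $R$, where $R^\forall(f,g)=\forall\kappa.R(f[\kappa],g[\kappa])$.
4. $\tilde F(\forall\kappa.A)\to\forall\kappa.\tilde FA$, for any $i$ and any $i$-bounded functor $F$.
5. $\|\triangleright(\alpha:\kappa).A\|\to\triangleright(\alpha:\kappa).\|A\|$ and $\triangleright^{\kappa'}\forall\kappa.A\to\forall\kappa.\triangleright^{\kappa'}A$.

There is no cardinality bound in (2): $X$ may be a universe and may depend on other clocks. There is no condition on the shape of the equations in (4).

**Theorem B.** In this model:

- (a) Contexts without clocks are sets, and types over them are families of sets, up to isomorphism. The formers $\Pi,\Sigma,+,=,\mathbb N$, truncation, quotients and $\tilde F$ have their usual set-theoretic meaning there.
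- (b) For every $i$-bounded $F$, the type $\forall\kappa.\nu^\kappa$, where $\nu^\kappa=\tilde F(\triangleright^\kappa\nu^\kappa)$, is the final $F$-coalgebra in $\mathbf{Set}$.
- (c) Let $\Theta(Y)$ be an operator on predicates over an $i$-small set, built from atoms $Y(t)$, fixed predicates, $\wedge$, $\vee$, and quantifiers $\forall,\exists$ over $i$-small sets. If $Y^\kappa=\Theta(\triangleright^\kappa Y^\kappa)$, then $\forall\kappa.Y^\kappa$ is the greatest fixed point of $\Theta$ in $\mathbf{Set}$.

In particular, a statement built from the formers in (a) that is proved using clocks and laws (1)–(5) is true of ordinary sets.

**Theorem C.**

- (a) A single closed instance of (2) refutes propositional resizing from $\mathsf U_{1,\{\kappa\}}$ to $\mathsf U_{0,\{\kappa\}}$.
- (b) Suppose CloTT is interpreted in a nondegenerate Grothendieck topos, with $\forall\kappa$ the product over an object $K$. Suppose the propositions in one clock form a set of subobjects of $K$ closed under arbitrary unions. Then $\forall\kappa$ fails to preserve one of these unions.

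Thus enlarging the indexing ordinal cannot give the unrestricted laws. We make no claims about univalence, higher types or normalisation.

### Method and credit

We embed the presheaf category of [6, 12] in a topos where its objects become projective, as in the exact completion [7]. This gives the commutation laws. However, general objects of that topos have neither guarded fixed points nor clock irrelevance. The main task is to find a class of types, including universes, that keeps both.

For this we use sets as trees [1], in non-well-founded form [10], and interpret types as sets, following Aczel [2] and Palmgren [15]. We add tree constructors for $\triangleright$ and $\forall\kappa$, and control the clocks on which a tree depends hereditarily. Section 3 repackages material from [6, 12].

## 2. Models of CloTT

We use the algebraic presentation with explicit substitutions. Its syntax is the initial structure of the following kind, so every such structure is a sound model.

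A *model* is a category with families with $\Pi$, $\Sigma$, finite sums, a unit type, $\mathbb N$, extensional identity types, truncations and quotients, together with the data below. All operations commute strictly with substitution.

**(M1) Clocks.** Each context has a set of clocks, contravariant in the context. A context $\Gamma.\mathsf{clk}$ classifies pairs of a substitution into $\Gamma$ and a clock. The type $\forall\kappa.A$ is a dependent product along $\Gamma.\mathsf{clk}\to\Gamma$. For $A$ over $\Gamma$, the map $A\to\forall\kappa.A$ is invertible (*clock irrelevance*).

**(M2) Ticks.** For a clock $\kappa$ of $\Gamma$ there is a context $\triangleleft^\kappa\Gamma$, read as $\Gamma,\alpha:\kappa$. It is functorial in $(\Gamma,\kappa)$ and has a natural projection $p$ to $\Gamma$. A type $A$ over $\triangleleft^\kappa\Gamma$ gives a type $\triangleright(\alpha:\kappa).A$ over $\Gamma$, whose terms correspond naturally to those of $A$ by a bijection $t\mapsto\bar t$. Moreover:

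- $\triangleleft p=p$ as maps $\triangleleft^\kappa\triangleleft^\kappa\Gamma\to\triangleleft^\kappa\Gamma$;
- $p:\triangleleft^\kappa(\Gamma.\mathsf{clk})\to\Gamma.\mathsf{clk}$ is invertible when $\kappa$ is the new clock.

We write $\triangleright^\kappa A$ for $\triangleright(\alpha:\kappa).A[p]$, and $\mathsf{next}\,t$ for the transpose of $t[p]$.

**(M3) Fixed points.** There is $\mathsf{fix}:(\triangleright^\kappa A\to A)\to A$ with $\mathsf{fix}\,f=f(\mathsf{next}(\mathsf{fix}\,f))$.

**(M4) Universes.** For each $i\in\mathbb N$ and each finite set $\Delta$ of clocks there is a Tarski universe $\mathsf U_{i,\Delta}$, with a subuniverse $\mathsf{Prop}_{i,\Delta}$ of subsingletons. Both have codes in $\mathsf U_{i+1,\Delta}$. The universe is closed under the ordinary formers, and under $\triangleright(\alpha:\kappa)$ for $\kappa\in\Delta$. The former $\forall\kappa$ takes codes in $\mathsf U_{i,\Delta\cup\{\kappa\}}$ to codes in $\mathsf U_{i,\Delta}$. There are inclusions for $i\le j$ and $\Delta\subseteq\Delta'$. Decoding and inclusions commute strictly with each other and with all codes.

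The remaining rules of CloTT are derived as follows. Put $\mathsf{dfix}\,f=\mathsf{next}(\mathsf{fix}\,f)$. Given $t:\triangleright(\alpha:\kappa).A$ over $\Gamma.\mathsf{clk}$ and a clock $\kappa'$ of $\Gamma$, application to the tick constant $\diamond$ is
$$\bar t\,[\,p^{-1}\circ\langle\mathrm{id},\kappa'\rangle\,].$$
As in [12], this operation binds $\kappa$. Its $\beta$-rule is immediate, and it commutes with substitution because $p$ is natural. The transpose of $\mathsf{dfix}\,f$ is $(\mathsf{fix}\,f)[p]$, which gives $(\mathsf{dfix}\,f)[\diamond]=f(\mathsf{dfix}\,f)$. The two sides of tick irrelevance are $\bar t[p]$ and $\bar t[\triangleleft p]$, which agree. Finally, invertibility of $p$ makes $\forall\kappa.A\to\forall\kappa.\triangleright^\kappa A$ invertible. Its inverse is called $\mathsf{force}$.

## 3. The presheaf category

An object of $\mathbb T$ is a pair $(E,\delta)$ with $E\subset\mathbb N$ finite and $\delta:E\to\mathbb N$. A morphism $(E,\delta)\to(E',\delta')$ is a function $\sigma:E\to E'$ with $\delta'\sigma\le\delta$. The category $\mathbb T$ is countable and has finite coproducts.

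Let $\mathcal C$ be the category of functors from $\mathbb T$ to sets of rank below $\lambda$. A *family* over $\Gamma$ is a map $A\to\Gamma$, with fibres $A(\gamma)$. It is *$i$-small* if all its fibres are. We write $\underline S$ for the constant object on a set $S$.

Let $K(E,\delta)=E$, and let $D(E,\delta)$ be the powerset of $E$, with action by direct image. Then $D$ is a join-semilattice with a singleton map $K\to D$. The relations $d\subseteq d'$ and $\kappa\in d$ are defined by equations. We write $d\cup\kappa$ for $d\cup\{\kappa\}$.

The object $K$ is the increasing union of the representables $K_n(E,\delta)=\{k\mid\delta(k)\le n\}$. The product of $K_n$ with the representable at $(E,\delta)$ is represented by $(E+\#,\delta[\#\mapsto n])$. Hence, for $X$ over $K$,
$$(\Pi_KX)(E,\delta)=\lim_n X(E+\#,\delta[\#\mapsto n],\#).\tag{3.1}$$

On $\mathcal C/K$ define
$$(\triangleright X)(E,\delta,k)=\begin{cases}X(E,\delta[k\mapsto\delta(k)-1],k)&\text{if }\delta(k)>0,\\ 1&\text{otherwise.}\end{cases}$$
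Restriction gives $\mathsf{next}:\mathrm{id}\to\triangleright$. The functor $\triangleright$ has a left adjoint $\triangleleft$ [12], for which we need no formula. Let $p:\triangleleft\to\mathrm{id}$ be the transpose of $\mathsf{next}$.

For $\kappa:\Gamma\to K$, let $\triangleleft^\kappa\Gamma$ be the domain of $\triangleleft(\kappa)$. For $A$ over $\triangleleft^\kappa\Gamma$, let $\triangleright(\alpha:\kappa).A$ be the pullback of $\triangleright A\to\triangleright\triangleleft\Gamma$ along the unit $\eta$. Its fibre at $\gamma$ is $A(\eta\gamma)$ if $\delta(\kappa\gamma)>0$, and a singleton otherwise. This interprets ticks in the internal language [5, 12].

**Lemma 1.**

- (a) $\triangleleft p=p\triangleleft$.
- (b) $p$ is invertible at each projection $\Gamma\times K\to K$.
- (c) For $\kappa:\Gamma\to K$, the canonical map $\triangleleft^\kappa(\Gamma\times K)\to(\triangleleft^\kappa\Gamma)\times K$ is invertible.
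- (d) Every family has an operator $\mathsf{fix}$ as in (M3).

*Proof.* Part (a) is the mate of $\triangleright\mathsf{next}=\mathsf{next}\triangleright$, whose two sides are the same restriction map.

For (b), replacing $X$ by $\triangleright X$ only shifts the tower in (3.1). So $\Pi_K\mathsf{next}$ is invertible, and (b) follows by adjunction.

Part (c) is the mate of $\triangleright(X^K)\cong(\triangleright X)^K$. This isomorphism holds because adjoining $\#$ commutes with lowering the time on an existing clock.

Part (d) is proved in [6, 12] by recursion on the time left on the clock. ∎

Following [6], call a family $A$ *invariant* if $A(\gamma)\to A(\iota\gamma)$ is bijective for every inclusion $\iota:(E,\delta'|_E)\to(E',\delta')$.

**Lemma 2.**

- (a) Constant families are invariant. Invariance is preserved by reindexing, $\Sigma$, identity types, finite sums, countable limits and $\triangleright$. The family $\Pi_{x:A}B$ is invariant whenever $B$ is, for arbitrary $A$.
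- (b) These operations take $i$-small families to $i$-small families.
- (c) If $A$ is invariant, then $A\to A^K$ is invertible. An invariant family over $1$ is constant.

*Proof.* Apart from $\Pi$, part (a) is immediate from the fibrewise descriptions. By the description of products with $K_n$, a family is invariant exactly when $A\to A^{K_n}$ is invertible for all $n$. The case of $\Pi$ follows from $(\Pi_xB)^{K_n}\cong\Pi_x(B^{K_n})$.

Part (b) holds because $\mathbb T$ is countable and $\lambda_i$ is inaccessible.

For (c), use $A^K=\lim_nA^{K_n}$ and the inclusions out of the initial object of $\mathbb T$. ∎

**Lemma 3 (codes).** There are an object $W$, an invariant family $|w|$ over $w:W$, and subobjects $W_i\subseteq D\times W$ with fibres $W_{i,d}$, such that:

- (a) $W_{i,d}$ is monotone in $i$ and $d$. The family $W_i$ is invariant and $(i+1)$-small over $D$, and $|w|$ is $i$-small over $W_i$.
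- (b) If $X$ is invariant over $D$, every invariant $i$-small family over $X$ is isomorphic to the reindexing of $|-|$ along a map $X\to W_i$ over $D$.

*Proof.* Let $\mathbb T_s$ be the subcategory of surjections in $\mathbb T$, and let $\int D$ be the category of elements of $D$. Define $\pi:\int D\to\mathbb T_s$ and $j:\mathbb T_s\to\int D$ by
$$\pi(E,\delta,d)=(d,\delta|_d),\qquad j(E,\delta)=(E,\delta,E).$$
Every family $\pi^*Y$ is invariant over $D$, since $\pi$ sends inclusions to identities. Conversely, the inclusions $j\pi\to\mathrm{id}$ give $\pi^*j^*X\cong X$, naturally in invariant $X$.

By [8], $[\mathbb T_s,\mathbf{Set}]$ contains a map $\tilde U_k\to U_k$ between $(k+1)$-small objects whose pullbacks are exactly the maps with $k$-small fibres. Put
$$W=\coprod_k\Sigma_{e:D}(\pi^*U_k)_e,\qquad W_{i,d}=\{(k,e,a)\mid k\le i,\ e\subseteq d\},$$
and let $|-|$ be given by the maps $\pi^*\tilde U_k\to\pi^*U_k$. A map between invariant families over $D$ is an invariant family over its codomain. The family $\{e\mid e\subseteq d\}$ is also invariant over $D$. This gives (a).

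For (b), let $A\to X$ be the given family. Both $A$ and $X$ are invariant over $D$, so this map is isomorphic to $\pi^*$ of $j^*A\to j^*X$. The latter is a pullback of $\tilde U_i\to U_i$. Apply $\pi^*$, and take $k=i$ and $e=d$. ∎

## 4. Trees and bisimulations

This section takes place in $\mathcal C$. Let $\mathrm{At}_i=\underline{\lambda_i}$ and $\mathrm{At}=\bigcup_i\mathrm{At}_i$. Define an endofunctor $H$ on $\mathcal C$, and endofunctors $H_i$ on families over $D$:
$$HX=\mathrm{At}+\Sigma_{w:W}X^{|w|}+\Sigma_{\kappa:K}\triangleright^\kappa X+X^K,$$
$$(H_iX)_d=\mathrm{At}_i+\Sigma_{w\in W_{i,d}}X_d^{|w|}+\Sigma_{\kappa\in d}\triangleright^\kappa X_d+\Pi_{\kappa:K}X_{d\cup\kappa}.$$
They are built from sums and right adjoints, so they preserve limits of $\omega^{\mathrm{op}}$-chains. Hence $M=\lim_nH^n1$ and $M_i=\lim_nH_i^n1$ satisfy $M\cong HM$ and $M_i\cong H_iM_i$. We call the four constructors $\mathsf{at},\mathsf{sup},\mathsf{lat},\mathsf{all}$.

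For a family $R$ over $M\times M$, define $\Phi R$ by
$$\begin{aligned}
\Phi R(\mathsf{at}\,s,\mathsf{at}\,s')&=(s=s'),\\
\Phi R(\mathsf{sup}(w,f),\mathsf{sup}(w',f'))&=\big(\Pi_u\Sigma_{u'}R(fu,f'u')\big)\times\big(\Pi_{u'}\Sigma_uR(fu,f'u')\big),\\
\Phi R(\mathsf{lat}(\kappa,z),\mathsf{lat}(\kappa',z'))&=\Sigma_{\kappa=\kappa'}\ \triangleright(\alpha:\kappa).R(z[\alpha],z'[\alpha]),\\
\Phi R(\mathsf{all}\,f,\mathsf{all}\,f')&=\Pi_\kappa R(f\kappa,f'\kappa),
\end{aligned}$$
and let it be empty on different constructors. Again $\Phi$ preserves limits of $\omega^{\mathrm{op}}$-chains, so $B=\lim_n\Phi^n1$ is its final coalgebra. No truncation is taken here: $B$ is a family of witnesses.

**Lemma 4.**

- (a) $M_i$ is invariant and $(i+1)$-small over $D$.
- (b) $M_{i,d}$ embeds in $M$ compatibly with the constructors. These subobjects are monotone in $i$ and $d$.
- (c) $B$ has operations witnessing reflexivity, symmetry and transitivity.
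- (d) The restriction of $B$ to $\Sigma_dM_{i,d}\times M_{i,d}$ is invariant and $i$-small.

*Proof.* (a) The family $\{\kappa\mid\kappa\in d\}$ is invariant. By Lemmas 2 and 3, each $H_i^n1$ is invariant and $(i+1)$-small, and so is their limit.

(b) Monomorphisms $X_d\rightarrowtail Y$ induce monomorphisms $(H_iX)_d\rightarrowtail HY$, summand by summand. By induction, $(H_i^n1)_d$ is a subobject of $H^n1$, monotone in $i$ and $d$ and compatible with the transition maps. Pass to the limit.

(c) By finality, it suffices to put $\Phi$-coalgebra structures on the three families
$$(m=m'),\qquad B(m',m),\qquad\Sigma_{m''}B(m,m'')\times B(m'',m').$$
Unfold using $B\cong\Phi B$. In the $\mathsf{sup}$ case, respectively match each index with itself, exchange the two matchings, and compose the matchings while pairing their witnesses. In the $\mathsf{lat}$ and $\mathsf{all}$ cases, respectively use reflexivity, reuse the witness, and pair the witnesses, under the tick or the clock. Equations between atoms or clocks are handled by the laws of equality.

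(d) We prove this for $\Phi^n1$ by induction on $n$, and then take the limit. The immediate subtrees of a tree in $M_{i,d}$ lie in $M_{i,d}$, or in $M_{i,d\cup\kappa}$ in the $\mathsf{all}$ case. So each recursive occurrence in the definition of $\Phi^{n+1}1$ is a reindexing of the family in the induction hypothesis. The sums and products over $u,u'$ range over invariant $i$-small families. Lemma 2 now applies to every clause. ∎

## 5. A topos in which the presheaves are projective

The category $\mathcal C$ is small. Let $\mathcal E$ be the category of functors $\mathcal C^{\mathrm{op}}\to\mathbf{Set}$ that send coproducts of size below $\lambda$ to products.

Every object of $\mathcal C$ is the coproduct of its connected components, and a map from a connected object into a coproduct factors through a unique summand. So restriction identifies $\mathcal E$ with the presheaves on the connected objects of $\mathcal C$. Thus $\mathcal E$ is a topos, with colimits computed pointwise at connected objects. Products of surjections are surjective, so:

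> **(P)** A map in $\mathcal E$ is epic exactly when it is surjective at every $c\in\mathcal C$.

The Yoneda embedding $\mathcal C\to\mathcal E$ is full and faithful and preserves limits. It preserves coproducts of size below $\lambda$, as one checks at connected objects. It also preserves dependent products: in both categories, an element of $\Pi_AY$ over $c\to\Gamma$ is a section of $Y$ over $c\times_\Gamma A$.

We identify $\mathcal C$ with its image. **From now on, images, quotients and existential quantifiers are those of $\mathcal E$.** They differ from those of $\mathcal C$.

Regard objects of $\mathcal E/K$ as functors on $\mathcal C/K$, and put $(\triangleright X)(c)=X(\triangleleft c)$. This is well defined because $\triangleleft$ preserves coproducts, and it extends $\triangleright$ on $\mathcal C/K$. Its left adjoint is the colimit-preserving extension of $\triangleleft$, and $p$ extends with it. Lemma 1(a)–(c) persist, since the functors involved preserve colimits and every object is a colimit of objects of $\mathcal C$.

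Define dependent delayed types by pullback, as before. For a family $A$ and a map $\gamma$ from $c\in\mathcal C$ to its base, write $A(c,\gamma)$ for the set of lifts of $\gamma$. Then
$$(\triangleright(\alpha:\kappa).A)(c,\gamma)=A(\triangleleft c,\triangleleft\gamma),\qquad(\Pi_KA)(c,\gamma)=A(c\times K,\gamma\times K).\tag{5.1}$$
In particular $\triangleright$ commutes with $\Sigma$ and identity types. We reason in the internal language of $\mathcal E$ with ticks [5].

**Lemma 5 (choice).** For every family $Y$ in $\mathcal E$:

- (a) If $A$ is a reindexing of a family in $\mathcal C$, then $\Pi_{x:A}\|Y(x)\|\iff\|\Pi_{x:A}Y(x)\|$.
- (b) $\triangleright(\alpha:\kappa).\|Y\|\iff\|\triangleright(\alpha:\kappa).Y\|$.

*Proof.* (a) At a stage $c\in\mathcal C$, the total space $A_c$ of $A$ lies in $\mathcal C$. The left side says that $Y_c\to A_c$ is epic. By (P) it then has a section, which gives the right side. The converse is trivial.

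(b) By (P) and (5.1), both sides hold at $(c,\gamma)$ exactly when $Y(\triangleleft c,\triangleleft\gamma)$ is nonempty. ∎

Part (a) applies in particular to $K$, $|w|$ and $\triangleright^\kappa|w|$.

Internally, for $d:D$, call $X$ *$(i,d)$-covered* if there exist $w\in W_{i,d}$ and a surjection $|w|\to X$. This notion is monotone in $i$ and $d$. It applies to propositions, viewed as subsingletons. Say that $X$ *has covered equality* if every proposition $x=x'$ is covered.

**Lemma 6.** Let "covered" mean $(i,d)$-covered.

- (a) Constant $i$-small sets and quotients of covered objects are covered. If $X$ and all $Y(x)$ are covered, so is $\Sigma_xY(x)$.
- (b) Covered propositions are closed under $\forall$ and $\exists$ over covered objects, and hence under $\wedge,\vee,\Rightarrow$.
- (c) Suppose $X$ and $Z$ have covered equality, and $X$ and all $Y(x)\subseteq Z$ are covered. Then $\Pi_xY(x)$ is covered.
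- (d) If each $Y(\kappa)$ is $(i,d\cup\kappa)$-covered, then $\Pi_\kappa Y(\kappa)$ is covered.
- (e) If $\kappa\in d$ and $\triangleright(\alpha:\kappa).(Y\text{ is covered})$, then $\triangleright(\alpha:\kappa).Y$ is covered.

*Proof.* We first show that the types $|w|$ themselves are closed under these formers, up to isomorphism. The parameters for $\Sigma$ and $\Pi$, for $\Pi_\kappa$, and for $\triangleright$ range respectively over
$$\Sigma_{w\in W_{i,d}}W_{i,d}^{|w|},\qquad\Pi_\kappa W_{i,d\cup\kappa},\qquad\Sigma_{\kappa\in d}\triangleright^\kappa W_{i,d}.$$
By Lemma 2, these families are invariant over $D$, and the resulting types are invariant and $i$-small over them. Lemma 3(b) supplies codes in $\mathcal C$, and the embedding preserves all the constructions involved. Constant sets are coded in the same way.

(a) Quotients are immediate. For sums, take a cover $e:|w|\to X$. By Lemma 5(a), choose covers $|v_u|\to Y(eu)$ for all $u:|w|$. Then $\Sigma_u|v_u|$ covers $\Sigma_xY(x)$.

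(b) With the same notation, $\Pi_u|v_u|$ covers $\Pi_uY(eu)$, again by Lemma 5(a). If the $Y(x)$ are propositions, this product is $\forall x.Y(x)$. The existential is a quotient of the sum.

(c) As just shown, $\Pi_uY(eu)$ is covered. The object $\Pi_xY(x)$ is isomorphic to its subobject of those $g$ satisfying $\forall u,u'.(eu=eu'\Rightarrow gu=gu')$. Apply (a) and (b).

(d) By Lemma 5(a) for $K$, choose covers $|v_\kappa|\to Y(\kappa)$. Their product is surjective by the same lemma.

(e) Lemma 5(b) gives $w:\triangleright^\kappa W_{i,d}$ and, under the tick, a surjection $|w[\alpha]|\to Y$. The induced map $\triangleright(\alpha:\kappa).|w[\alpha]|\to\triangleright(\alpha:\kappa).Y$ is surjective by the same lemma. ∎

**Lemma 7.** Suppose $X$ is covered and has covered equality. Then $X\to X^K$ is bijective. Moreover, for any $\kappa$ and $f:\triangleright^\kappa X\to X$, there is a unique $x$ with $x=f(\mathsf{next}\,x)$.

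*Proof.* First assume only that there is a cover $e:|w|\to X$.

Any map $K\to X$ lifts to $|w|$ by Lemma 5(a), and the lift is constant by Lemma 2(c). So $X\to X^K$ is surjective.

Lemma 5(a) also gives $g:\triangleright^\kappa|w|\to|w|$ with $e\circ g=f\circ\triangleright^\kappa e$. By Lemma 1(d) there is $a$ with $a=g(\mathsf{next}\,a)$. Then $ea=f(\mathsf{next}(ea))$.

Now apply these two facts to the covered proposition $x=x'$. The first shows that $\forall\kappa.(x=x')$ implies $x=x'$, which is injectivity. If $x$ and $x'$ are both fixed points, then $\triangleright^\kappa(x=x')$ implies $\mathsf{next}\,x=\mathsf{next}\,x'$, and hence $x=x'$. The second fact therefore gives $x=x'$. ∎

## 6. A universe of sets

By Lemma 4(c), $\|B\|$ is an equivalence relation on $M$ in $\mathcal E$. Let $q:M\to V$ be its quotient, and let $V_{i,d}$ be the image of $M_{i,d}$. Let $\mathcal PV\subseteq\Omega^V$ consist of the images of maps $|w|\to V$, for $w:W$. Define
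$$\mathcal S_{i,d}=\{A\subseteq V_{i,d}\mid A\text{ is }(i,d)\text{-covered}\}\subseteq\mathcal PV.$$
Both $V_{i,d}$ and $\mathcal S_{i,d}$ are monotone in $i$ and $d$.

**Proposition 8.**

(a) There is an isomorphism
$$V\cong\mathrm{At}+\mathcal PV+\Sigma_\kappa\triangleright^\kappa V+V^K.$$
We write $\mathsf{at},\mathsf{set},\mathsf{lat},\mathsf{all}$ for the four injections into $V$.

(b) $V_{i,d}$ contains:

- $\mathsf{at}\,s$, for $s\in\mathrm{At}_i$;
- $\mathsf{set}\,A$, for $A\in\mathcal S_{i,d}$;
- $\mathsf{lat}(\kappa,z)$, if $\kappa\in d$ and $\triangleright(\alpha:\kappa).(z[\alpha]\in V_{i,d})$;
- $\mathsf{all}\,f$, if $f\kappa\in V_{i,d\cup\kappa}$ for all $\kappa$.

(c) $V_{i,d}$ has $(i,d)$-covered equality.

(d) $\mathcal S_{i,d}$ is $(i+1,d)$-covered.

*Proof.* (a) Define $\theta$ from $M\cong HM$ to the displayed sum. It is the identity on atoms, sends $\mathsf{sup}(w,f)$ to the image of $qf$, and applies $q$ under the tick or clock in the other two cases. It is surjective by Lemma 5.

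We compute its kernel. The images of $qf$ and $qf'$ agree exactly when
$$\forall u\,\exists u'.\|B(fu,f'u')\|\quad\text{and}\quad\forall u'\,\exists u.\|B(fu,f'u')\|.$$
By Lemma 5(a), this is the truncation of the $\mathsf{sup}$ clause of $\Phi B$. In the $\mathsf{lat}$ case, equality means $\kappa=\kappa'$ and $\triangleright(\alpha:\kappa).\|B(z[\alpha],z'[\alpha])\|$. In the $\mathsf{all}$ case, it means $\forall\kappa.\|B(f\kappa,f'\kappa)\|$. Lemma 5 moves the truncation outside in both cases.

So the kernel of $\theta$ is $\|\Phi B\|=\|B\|$, which is the kernel of $q$.

(b) By Lemma 5, the data in each case lift along $q$ to an element of $(H_iM_i)_d\cong M_{i,d}$. For instance, a cover $|w|\to A$ lifts to $f:|w|\to M_{i,d}$, and then $\mathsf{set}\,A=q(\mathsf{sup}(w,f))$.

(c) For $m,m'\in M_{i,d}$, the proposition $qm=qm'$ is a quotient of $B(m,m')$. This type has a code in $W_{i,d}$, by Lemmas 4(a), 4(d) and 3(b).

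(d) By Lemma 5(a), the map $(w,f)\mapsto\operatorname{im}(qf)$ is a surjection from $\Sigma_{w\in W_{i,d}}M_{i,d}^{|w|}$ onto $\mathcal S_{i,d}$. Its domain is invariant and $(i+1)$-small over $D$. Apply Lemma 3(b) at level $i+1$, with $X=D$. ∎

Put $*=\mathsf{at}\,0$ and $\langle x,y\rangle=\mathsf{set}\{\mathsf{set}\{x\},\mathsf{set}\{x,y\}\}$. This Kuratowski pairing is injective, and $V_{i,d}$ is closed under it. Define the following operations on subsets of $V$.

| Type former | Subset of $V$ |
|---|---|
| constant type on an $i$-small $S\subseteq\lambda_i$ | $\{\mathsf{at}\,s : s\in\underline S\}$ |
| $\Sigma(x:A).Y$ | $\{\langle x,y\rangle : x\in A,\ y\in Y(x)\}$ |
| $\Pi(x:A).Y$ | $\{\mathsf{set}\{\langle x,fx\rangle : x\in A\} : f\in\Pi_{x\in A}Y(x)\}$ |
| $x=_Ay$ | $\{* : x=y\}$ |
| $\lVert A\rVert$ | $\{* : \exists x\in A\}$ |
| $A/R$ | $\{\mathsf{set}\{y\in A : R^*(x,y)\} : x\in A\}$ |
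| $\forall\kappa.A$ | $\{\mathsf{all}\,f : f\in\Pi_\kappa A(\kappa)\}$ |
| $\triangleright(\alpha:\kappa).A$ | $\{\mathsf{lat}(\kappa,z) : z\in\triangleright^\kappa V,\ \triangleright(\alpha:\kappa).(z[\alpha]\in A)\}$ |
| $\mathsf U_{i,d}$ | $\{\mathsf{set}\,A : A\in\mathcal S_{i,d}\}$ |
| $\mathsf{Prop}_{i,d}$ | $\{\mathsf{set}\,A : A\in\mathcal S_{i,d},\ \forall x,y\in A.\,x=y\}$ |

Here $R^*$ is the equivalence relation generated by $\|R\|$. The constant types include $0,1,2$ and $\mathbb N$. Binary sums are $\Sigma$-types over $2$.

**Lemma 9.** Each of the first eight subsets is canonically isomorphic to the corresponding construction in $\mathcal E$. It lies in $\mathcal S_{i,d}$ when its arguments do. For $\forall\kappa$ the hypothesis is $A(\kappa)\in\mathcal S_{i,d\cup\kappa}$. For $\triangleright$ the hypothesis is read under the tick, and we require $\kappa\in d$. The last two subsets lie in $\mathcal S_{i+1,d}$.

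*Proof.* The relation $R^*(x,y)$ says that there are $n:\mathbb N$ and $z\in A^{n+1}$ with $z_0=x$, $z_n=y$ and
$$\forall k<n.\ \|R(z_k,z_{k+1})\|\vee\|R(z_{k+1},z_k)\|.$$
It is covered by Lemma 6 and Proposition 8(c). So each equivalence class lies in $\mathcal S_{i,d}$. Each function graph also lies in $\mathcal S_{i,d}$, being an image of $A$. Thus all uses of $\mathsf{set}$ are defined, and Proposition 8(b) shows that every subset in the table is contained in $V_{i,d}$.

The isomorphisms follow from injectivity of the constructors and of pairing. The first eight subsets are therefore covered, by Lemma 6 and Proposition 8(c). For the universes use Proposition 8(d), together with Lemma 6 for the subsingleton condition. ∎

## 7. Proof of Theorem A

### The category with families

A *context* is a pair $(\Gamma,d)$ with $\Gamma\in\mathcal E$ and $d:\Gamma\to D$. A *substitution* $(\Gamma',d')\to(\Gamma,d)$ is a map $\gamma:\Gamma'\to\Gamma$ with $d\gamma\subseteq d'$. The terminal context is $(1,\emptyset)$.

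A *type* is a map $A:\Gamma\to\Omega^V$ such that, for some $i$, the formula $A\in\mathcal S_{i,d}$ holds over $\Gamma$. A *term* is a map $t:\Gamma\to V$ with $t\in A$. Substitution acts by composition, which is legitimate by monotonicity in $d$. Comprehension is $\{(\gamma,x)\mid x\in A\gamma\}$, with the same $d$.

Interpret the ordinary type formers by the table, using Lemma 9 at the maximum of the levels involved. Their formulas mention neither $i$ nor $d$. Since they are formulas of the internal language, they commute strictly with substitution.

Introduction and elimination rules are transported from $\mathcal E$ along the canonical isomorphisms of Lemma 9, which also commute with substitution. In particular, identity types are extensional, truncations are images, and quotients are the effective quotients of the topos.

**(M1).** A clock of $(\Gamma,d)$ is a map $\kappa:\Gamma\to K$ with $\kappa\in d$. Put $(\Gamma,d).\mathsf{clk}=(\Gamma\times K,d\cup\kappa)$, where $\kappa$ is the second projection. A substitution into it from $(\Gamma',d')$ is a pair $(\gamma,\kappa')$ with $d\gamma\subseteq d'$ and $\kappa'\in d'$, as required.

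Lemma 9 supplies $\forall\kappa$. Every type is covered and has covered equality, so Lemma 7 gives clock irrelevance. This includes the universes.

**(M2).** Put $\triangleleft^\kappa(\Gamma,d)=(\triangleleft^\kappa\Gamma,dp)$. By naturality of $p$, the maps $\triangleleft\gamma$ and $p$ are substitutions, and so is $p^{-1}$ where it exists. The two conditions on $p$ are Lemma 1(a) and (b) in $\mathcal E$.

Lemma 9 supplies the delayed type. A term $t:\triangleleft^\kappa\Gamma\to V$ of $A$ transposes to $z:\triangleright^\kappa V$ over $\Gamma$, and we send it to $\mathsf{lat}(\kappa,z)$. This is a natural bijection onto the terms of the delayed type, by adjointness and injectivity of $\mathsf{lat}$.

**(M3).** Lemma 7 and unique choice define $\mathsf{fix}$. Uniqueness makes it stable under substitution.

**(M4).** A finite set $\Delta$ of clocks has a union $e:\Gamma\to D$ with $e\subseteq d$. Interpret the universes as $\mathsf U_{i,e}$ and $\mathsf{Prop}_{i,e}$. Decoding is $\mathsf{set}^{-1}$. The code of a type former decodes its arguments, applies the operation in the table, and applies $\mathsf{set}$. Lemma 9 shows that the result lies in the required universe. Universe inclusions are inclusions of subsets of $V$, so all decoding and inclusion equations hold strictly.

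### The commutation laws

Law (1) is Lemma 5(a) for $K$. It gives
$$\forall\kappa.\exists(x:X).A(\kappa,x)\iff\exists(f:\forall\kappa.X).\forall\kappa.A(\kappa,f[\kappa]),$$
and clock irrelevance of $X$ then gives (2). Law (5) follows from Lemma 5(b), and from Lemma 1(c) with (5.1).

For the other laws, observe that **$c\times K$ is connected whenever $c\in\mathcal C$ is connected**. Indeed, by Lemma 2(c),
$$\mathcal C(c\times K,\underline2)\cong\mathcal C(c,\underline2^K)\cong\mathcal C(c,\underline2),$$
and this set has exactly two elements. Colimits are pointwise at connected objects, so (5.1) shows that $\Pi_K$ preserves all colimits.

The quotient $A/R$ is the coequaliser of $\Sigma_{x,y}R(x,y)\rightrightarrows A$. Applying $\Pi_K$ gives the pair $\Sigma_{f,g}R^\forall(f,g)\rightrightarrows\forall\kappa.A$. This proves (3).

Now let $F$ be $i$-bounded, with $\mu$ as in the definition. Identify the $i$-small sets involved with subsets of $\lambda_i$, and define
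$$\tilde FA=\Big(\Sigma_{n<\mu}\ \underline{Fn}\times A^{\underline n}\Big)\Big/\!\sim,$$
where $(n,F(h)u,x)\sim(m,u,x\circ h)$ for all functions $h:m\to n$. This is a type of the model, built from constant families, $\Sigma$, $\Pi$, identity types and a quotient.

A $\mu$-accessible functor on sets is the left Kan extension of its restriction to sets of size below $\mu$. The formula above computes this extension pointwise. So for connected $c$,
$$(\tilde FA)(c,\gamma)\cong F(A(c,\gamma)).\tag{7.1}$$
For the monad of an equational theory this also shows that $\tilde FA$ is the free algebra, since algebras in a presheaf category are presheaves of algebras.

By (5.1) and (7.1), both sides of (4) have the value $F(A(c\times K,\gamma\times K))$ at connected $c$. The canonical map between them is $F$ applied to the operation "restrict along $c\times K\to c$, then evaluate at the new clock". That operation is the identity of $A(c\times K,\gamma\times K)$. This proves (4). ∎

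## 8. Proof of Theorem B

**(a)** A type over $(\underline S,\emptyset)$ is an $S$-indexed family of global elements $A_s$ of some $\mathcal S_{i,\emptyset}$. By (P) at the stage $1$, each $A_s$ has a global cover $e:|w|\to A_s$. By Lemma 2(c), $|w|\cong\underline I$ for an $i$-small set $I$.

For $u,u'\in I$, the proposition $eu=eu'$ is likewise an image of a constant object, so it is $0$ or $1$. The kernel of $e$ is therefore constant, and so is $A_s$. Conversely, every family of $i$-small sets is represented by constant types.

The object $1\in\mathcal C$ is connected, since $\mathbb T$ has an initial object. So $\mathcal E$ is a presheaf category on a category with a terminal object. The constant functor $\mathbf{Set}\to\mathcal E$ is therefore full and faithful, and it preserves limits, colimits and dependent products. Together with (7.1), this proves (a), by induction on the length of the context.

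**(b)** We follow the argument of [3, 13]. A fixed point in $\mathsf U_{i,\{\kappa\}}$ gives $\nu^\kappa=\tilde F(\triangleright^\kappa\nu^\kappa)$. By (a), $\nu=\forall\kappa.\nu^\kappa$ is a set. By (4) and $\mathsf{force}$, the map $\mathsf{in}:\tilde F\nu\to\nu$ given by
$$\mathsf{in}(u)[\kappa]=\tilde F\big(\lambda x.\mathsf{next}(x[\kappa])\big)(u)$$
is invertible.

Let $s:S\to FS$ be a coalgebra with $S$ an $i$-small set. For $h:S\to\nu$, put $h_\kappa(x)=h(x)[\kappa]$. Then $h$ is a homomorphism to $(\nu,\mathsf{in}^{-1})$ exactly when
$$\forall\kappa.\quad h_\kappa=\tilde F(\mathsf{next}\circ h_\kappa)\circ s.$$
This says that $h_\kappa$ is a guarded fixed point of $g\mapsto\tilde F(\lambda x.\lambda\alpha.\,g[\alpha]\,x)\circ s$. By Lemma 7 there is exactly one such $h$.

For an arbitrary coalgebra $(S,s)$, choose for each $x$ an expression $s(x)=F(z_x)(u_x)$, with $z_x:n_x\to S$ and $n_x<\mu$. Consider the $i$-small subsets of $S$ that contain $\operatorname{im}z_x$ whenever they contain $x$. They form a directed family of subcoalgebras with union $S$. Their unique homomorphisms to $\nu$ are compatible, and glue to a unique homomorphism on $S$.

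**(c)** By induction on $\Theta$, we have $\forall\kappa.\Theta(Z^\kappa)\iff\Theta(\forall\kappa.Z^\kappa)$ for every predicate $Z^\kappa$. The cases $\exists$ and $\vee$ use (2), fixed predicates use clock irrelevance, and the rest are immediate. With $\mathsf{force}$, this shows that $\forall\kappa.Y^\kappa$ is a fixed point of $\Theta$.

Suppose $Z\subseteq\Theta(Z)$. If $\triangleright^\kappa(Z\subseteq Y^\kappa)$, then $Z\subseteq\triangleright^\kappa Y^\kappa$, and monotonicity gives
$$Z\subseteq\Theta(Z)\subseteq\Theta(\triangleright^\kappa Y^\kappa)=Y^\kappa.$$
By guarded recursion, $Z\subseteq Y^\kappa$ for all $\kappa$. By (a), these conclusions hold in $\mathbf{Set}$. ∎

## 9. Proof of Theorem C

The argument is related in spirit to the incompatibility results for step-indexed logics in [16].

**(a)** Leaving decoding implicit, define
$$N=\Sigma(P:\forall\kappa.\mathsf U_{0,\{\kappa\}}).\ \neg\forall\kappa.P[\kappa],\qquad Q^\kappa=\exists((P,\_):N).\ P[\kappa].$$
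The proposition $Q^\kappa$ has a code in $\mathsf U_{1,\{\kappa\}}$. The instance of (2) with $X=N$ says
$$(\forall\kappa.Q^\kappa)\to\exists((P,\_):N).\forall\kappa.P[\kappa].$$
Its conclusion contradicts the definition of $N$. Hence $\neg\forall\kappa.Q^\kappa$.

Suppose there is $r:\forall\kappa.\mathsf U_{0,\{\kappa\}}$ with $r[\kappa]\iff Q^\kappa$ for all $\kappa$. Put $P[\kappa]=\triangleright^\kappa r[\kappa]$. By $\mathsf{force}$ we have $\neg\forall\kappa.P[\kappa]$, so $P$ determines an element of $N$. This element witnesses $\triangleright^\kappa Q^\kappa\to Q^\kappa$. Guarded recursion gives $\forall\kappa.Q^\kappa$, a contradiction.

**(b)** Let $S$ be the set of propositions $\varphi\subseteq K$ of the model with $\forall\kappa.\varphi=\bot$, and let $Q=\bigcup S$. Suppose $\forall\kappa$ preserves this union. Then $Q\in S$, and $\mathsf{force}$ gives $\triangleright Q\in S$. Hence $\triangleright Q\subseteq Q$, so $Q=K$ by guarded recursion. Then $\top=\forall\kappa.Q=\bot$, contradicting nondegeneracy. ∎
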